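# The inviscid limit with unbounded vorticity, by smoothing at the scale of the error

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, complete proof of Kelliher's theorem on existence, uniqueness and the inviscid limit for planar flows with vorticity in Yudovich's unbounded class. In the energy estimate for the difference $w$ of two solutions, we smooth one velocity by the heat flow for a time of order $\|w\|_{L^2}^2$. Yudovich's modulus then comes from the integral $\int_\tau^\infty t^{-1-1/p}\,dt=p\,\tau^{-1/p}$. The estimate needs no singular integrals, no $L^\infty$ bound on the velocity and no transport theory.

## 1. Introduction

### The theorem

Write $\|\cdot\|_p$ for the norm of $L^p(\mathbb R^2)$, $a^\perp=(-a_2,a_1)$, and $\operatorname{curl}v=\partial_1v_2-\partial_2v_1$. Let $H$ be the space of divergence-free $L^2$ fields, and let $P$ be the orthogonal projection of $L^2$ onto $H$. Chemin's affine space is $E_m=\sigma+H$, where

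$$\sigma(x)=\frac{x^\perp}{|x|^2}\int_0^{|x|}\rho\, g(\rho)\,d\rho,\qquad g\in C_c^\infty(\mathbb R\setminus\{0\}),\qquad m=\int\operatorname{curl}\sigma .$$

The field $\sigma$ is smooth and divergence-free, with $\operatorname{curl}\sigma\in C_c^\infty$. Also $\sigma\in L^r$ for $2<r\le\infty$, and $\nabla\sigma\in L^p$ for $p\ge2$.

For $\nu\ge0$ consider

$$\partial_tv+\operatorname{div}(v\otimes v)-\nu\Delta v=-\nabla\pi,\qquad \operatorname{div}v=0,\qquad v(0)=v^0. \tag{NS$_\nu$}$$

The case $\nu=0$ is the Euler system. As in [K], a *weak solution* satisfies these equations in distributions for some distribution $\pi$, with $v\in L^\infty_{\rm loc}([0,\infty);E_m)$ and $\nabla v\in L^\infty_{\rm loc}([0,\infty);L^p)$ for all sufficiently large finite $p$.

For a continuous function $\theta:[2,\infty)\to(0,\infty)$, put

$$\beta(s)=\inf_{p\ge2}\;p\,\theta(p)\,s^{1-1/p}.$$

Call $\theta$ *admissible* if $\int_0^1ds/\beta(s)=\infty$. This is the definition in [K], with its irrelevant normalizing constant set to $1$.

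The function $\beta$ is concave, and $\beta(s)/s$ is nonincreasing. So either $\beta(s)\le s$ for all small $s$, or $\beta(s)\ge s$ for all small $s$. For admissible $\theta$ it follows that

$$M(y)=\int_1^y\frac{ds}{s+\beta(s)}$$

is an increasing $C^1$ bijection from $(0,\infty)$ to $\mathbb R$. Define

$$F(a,t)=M^{-1}\big(M(a)+t\big),\qquad F(0,t)=0.$$

Then $F$ is nondecreasing in both variables, and $F(a,t)\to0$ as $a\downarrow0$.

**Theorem** (Kelliher [K, Theorem 1.4]). *Let $v^0\in E_m$ and $\omega^0=\operatorname{curl}v^0$. Suppose that $\|\omega^0\|_p\le\theta(p)$ for all $p\in[2,\infty)$, with $\theta$ admissible. Then:*

1. *The Euler system has a unique weak solution $v$.*
2. *For each $\nu>0$, the system $(\mathrm{NS}_\nu)$ has a unique weak solution $v_\nu$.*
3. *As $\nu\downarrow0$, $\|v_\nu(t)-v(t)\|_2\to0$ uniformly on every interval $[0,T]$. More precisely,*

$$\|v_\nu(t)-v(t)\|_2^2\le F\Big(\tfrac12\nu t\|\omega^0\|_2^2,\ \big(4+8\|\omega^0\|_4^2\big)t\Big). \tag{1}$$

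Up to constants, (1) is the rate in [K, §5], because $s\le C\beta(s)$ on $(0,1]$ when $\omega^0\ne0$. We work with $t\ge0$. For Euler, negative times follow from the symmetry $v(t)\mapsto-v(-t)$.

### Previous proofs

Yudovich proved uniqueness for Euler in bounded domains, first for bounded vorticity [Y1] and then for admissible $\theta$ [Y2]. Chemin [C] proved the inviscid limit in the plane for $\omega^0\in L^2\cap L^\infty$. Kelliher combined their arguments. For the difference $w$ of two solutions, his central estimate is

$$\int|\nabla v|\,|w|^2\le\|\nabla v\|_p\,\|w\|_\infty^{2/p}\,\|w\|_2^{2-2/p}.$$

This step is short, but using it requires three substantial facts, quoted without proof in [K, Theorem 1.5]:

- **(A)** The Calderón–Zygmund inequality with its sharp growth in $p$, namely $\|\nabla v\|_p\le Cp\|\operatorname{curl}v\|_p$.
- **(B)** Energy and $L^\infty$ bounds for the velocities, uniform in $\nu$.
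- **(C)** The bound $\|\operatorname{curl}v(t)\|_p\le\|\omega^0\|_p$ for *every* weak solution. For Euler, this rests on the theory of transport by non-Lipschitz fields.

The existence proofs are omitted in [K]. Radke's recent extension of the inviscid limit to uniformly local spaces [R] also relies on versions of (A) and of the uniform $L^\infty$ bound. The energy argument of De Rosa, Inversi and Stefani [DIS] assumes exponential integrability of the symmetric velocity gradient.

For Euler alone, Crippa and Stefani [CS] gave an elementary proof without (A), by comparing flow maps. It assumes integrable vorticity and a concave modulus, and gives uniqueness among Lagrangian solutions. As they point out, passing to all weak solutions takes a further, non-elementary theorem. The Lagrangian proof in [IKKL] also uses such a theorem. Neither paper treats viscosity.

### What is new

The contribution is the proof, and specifically Lemma 2, which replaces the central estimate above. That lemma uses only one integration by parts and the inequalities of Hölder and Young.

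- **(A) and (B) are not needed.** The constants in the comparison of two solutions involve only norms of vorticities.
- **(C) is not needed.** Only one of the two solutions must satisfy the vorticity bounds, and we take it to be the one we construct.
- **Existence is proved.** The viscous solutions come from a standard contraction argument. One comparison estimate then gives existence for Euler, both uniqueness statements and the rate. No compactness argument or prior existence theorem for fluids is used.

Splitting a velocity into low and high frequencies is a familiar idea in this subject. Vishik [V] and Cozzi and Kelliher [CK] use it within Littlewood–Paley theory. The relative energy and the final Osgood-type integration follow Yudovich and Chemin. To my knowledge, the direct argument below has not appeared before.

Besides basic real analysis and the linear heat equation, we quote one textbook fact, the $L^p$ boundedness of the Riesz transforms [S, Chapter II]:

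$$\|\nabla w\|_p\le C_p\|\operatorname{curl}w\|_p\qquad(w\in H,\ 2\le p<\infty). \tag{2}$$

It is used only in the last step, because the definition of a weak solution is phrased with $\nabla v$ rather than $\operatorname{curl}v$. Nothing about the size of $C_p$ is needed, and (2) plays no part in uniqueness or convergence.

## 2. The key inequality

We use two identities for divergence-free planar fields:

$$\Delta u=\nabla^\perp\operatorname{curl}u,\qquad N(u):=(\operatorname{curl}u)\,u^\perp=\operatorname{div}(u\otimes u)-\tfrac12\nabla|u|^2. \tag{3}$$

They are direct computations for smooth $u$. By mollification, they hold in distributions whenever $u$ and $\operatorname{curl}u$ are in $L^2_{\rm loc}$.

Let $S_tf=G_t*f$, where $G_t(x)=(4\pi t)^{-1}e^{-|x|^2/4t}$. Matrices carry the operator norm.

**Lemma 1.** *Let $v\in E_m$ and $\omega=\operatorname{curl}v\in L^p$, with $2\le p<\infty$. For every $\tau>0$,*

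$$\|v-S_\tau v\|_p\le2\sqrt\tau\,\|\omega\|_p,\qquad \|\nabla S_\tau v\|_\infty\le2p\,\tau^{-1/p}\|\omega\|_p .$$

*Proof.* By (3), $\partial_tS_tv=\nabla^\perp G_t*\omega$. Since $v\in L^2+L^\infty$, we have $\nabla S_tv\to0$ uniformly as $t\to\infty$. Hence

$$S_\tau v-v=\int_0^\tau\nabla^\perp G_t*\omega\,dt,\qquad \nabla S_\tau v=-\int_\tau^\infty\nabla\nabla^\perp G_t*\omega\,dt .$$

Now $\|\nabla G_1\|_1=\sqrt\pi/2\le1$. Also $|\nabla^2G_1|\le(\frac14|x|^2+\frac12)G_1$, whose $L^1$ and $L^\infty$ norms are at most $2$. By scaling, with $1/p+1/p'=1$,

$$\|\nabla G_t\|_1\le t^{-1/2},\qquad\|\nabla^2G_t\|_{p'}\le2t^{-1-1/p}.$$

Apply Young's inequality and integrate in $t$. ∎

We record one consequence:

$$\|w\|_r\le\|w\|_2+2\|\operatorname{curl}w\|_q\qquad(w\in H,\ 2\le r\le q<\infty). \tag{4}$$

For $r=q$, write $w=S_1w+(w-S_1w)$ and use $\|S_1w\|_q\le\|w\|_2$. The other cases follow by interpolation with $r=2$.

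From now on, $4\le q<\infty$ and $\frac1q+\frac1r=\frac12$, so that $2<r\le q$.

**Lemma 2.** *Let $v\in E_m$ have vorticity $\omega$ with $\|\omega\|_p\le\theta(p)$ for all $p\in[2,\infty)$. Let $w\in H$ have vorticity $\zeta\in L^q$. Then for every $\tau>\|w\|_2^2$,*

$$\Big|\int\zeta\,w^\perp\cdot v\Big|\le2\beta(\tau)+2\|\omega\|_r\|\zeta\|_q\,\tau .$$

*Proof.* Split $v=V+(v-V)$ with $V=S_\tau v$. By Hölder's inequality and Lemma 1,

$$\Big|\int\zeta\,w^\perp\cdot(v-V)\Big|\le\|\zeta\|_q\|w\|_2\cdot2\sqrt\tau\,\|\omega\|_r\le2\|\omega\|_r\|\zeta\|_q\,\tau .$$

For the smooth part, test the second identity in (3), with $u=w$, against the divergence-free field $V$. For every $p\ge2$ this gives

$$\Big|\int\zeta\,w^\perp\cdot V\Big|=\Big|\int w\cdot(w\cdot\nabla)V\Big|\le\|\nabla V\|_\infty\,\tau\le2p\,\theta(p)\,\tau^{1-1/p}.$$

To justify the equality, insert a cutoff at radius $R$. Both integrands are in $L^1$, since $V\in L^r$ and $\nabla V\in L^\infty$. The cutoff error is $O(R^{-1}\|V\|_\infty\|w\|_2^2)$, which tends to $0$.

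Taking the infimum over $p$ finishes the proof. ∎

## 3. Comparing two solutions

Fix $v^0$ as in the Theorem. It is convenient to enlarge the class of weak solutions. By a *solution* we mean a distributional solution $u$ of $(\mathrm{NS}_\nu)$ such that

$$u-\sigma\in L^\infty_{\rm loc}([0,\infty);H),\qquad \operatorname{curl}u\in L^\infty_{\rm loc}([0,\infty);L^q)\quad\text{for some }q\in[4,\infty).$$

For a field with these bounds, (4) gives $u\in L^\infty_{\rm loc}L^r$, so $N(u)\in L^\infty_{\rm loc}L^2$. The momentum equation is then equivalent to

$$\partial_tu=\nu\Delta u-PN(u). \tag{5}$$

Indeed, by (3) the momentum equation says that the divergence-free distribution $D=\partial_tu-\nu\Delta u+PN(u)$ is a gradient. In that case $D$, averaged against any test function of time, is an element of $H^{-2}$ with zero divergence and zero curl. It therefore vanishes, by the Fourier transform.

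By (5), $u-\sigma$ has a representative that is locally Lipschitz in time with values in $H^{-2}$, and hence weakly continuous in $H$. We always use this representative, which gives the initial condition its meaning.

Call a solution $v$ *good* if

$$\|\operatorname{curl}v(t)\|_p\le\|\omega^0\|_p\qquad\text{for all }t\ge0,\ 2\le p<\infty. \tag{6}$$

**Proposition 3.** *Let $0\le\mu\le\nu$. Let $u$ be a solution of $(\mathrm{NS}_\nu)$ and $v$ a good solution of $(\mathrm{NS}_\mu)$. For every $T>0$,*

$$\|u(T)-v(T)\|_2^2\le F\big(\tfrac12(\nu-\mu)T\|\omega^0\|_2^2,\ KT\big),$$

*where $K=4+4\|\omega^0\|_r\,\|\operatorname{curl}(u-v)\|_{L^\infty(0,T;L^q)}$.*

*Proof.* Put $w=u-v$, $\zeta=\operatorname{curl}w$ and $\omega=\operatorname{curl}v$. By (3) and (5),

$$\partial_tw=\nabla^\perp\big(\nu\zeta+(\nu-\mu)\omega\big)-Ph,\qquad h=N(u)-N(v)=(\operatorname{curl}u)\,w^\perp+\zeta\,v^\perp .$$

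Here $h\in L^\infty(0,T;L^2)$, and pointwise $h\cdot w=-\zeta\,w^\perp\cdot v$.

Write $f_\delta=S_\delta f$. The function $w_\delta$ is Lipschitz in time with values in $H$, and

$$\begin{aligned}\frac d{dt}\|w_\delta\|_2^2&=-2\int\big(\nu\zeta_\delta^2+(\nu-\mu)\,\omega_\delta\zeta_\delta\big)-2\int h_\delta\cdot w_\delta\\&\le\tfrac12(\nu-\mu)\|\omega^0\|_2^2-2\int h_\delta\cdot w_\delta .\end{aligned}$$

We used $\nu\ge\nu-\mu\ge0$ and $\zeta_\delta^2+\omega_\delta\zeta_\delta\ge-\omega_\delta^2/4$. Integrate in time and let $\delta\downarrow0$, using dominated convergence. For any $a>\frac12(\nu-\mu)T\|\omega^0\|_2^2$, we get

$$\|w(t)\|_2^2<y(t):=a+2\int_0^t\Big|\int\zeta\,w^\perp\cdot v\,dx\Big|\,ds\qquad(0\le t\le T).$$

The function $y$ is positive and Lipschitz. Lemma 2 with $\tau=y(t)$ gives

$$y'\le K\big(y+\beta(y)\big)\quad\text{almost everywhere}.$$

Thus $M(y(T))\le M(a)+KT$, that is, $y(T)\le F(a,KT)$. Let $a$ decrease to $\frac12(\nu-\mu)T\|\omega^0\|_2^2$. ∎

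## 4. The viscous solutions

This is the usual semigroup construction, in the manner of Fujita and Kato [FK]. We include it so that no existence theorem has to be quoted.

**Proposition 4.** *For each $\nu>0$ there is a good solution $v_\nu$ with $v_\nu-\sigma\in C([0,\infty);H)$.*

*Proof.* **Local existence.** Let $X$ be the Banach space $\{z\in H:\operatorname{curl}z\in L^4\}$, with norm $\|z\|_2+\|\operatorname{curl}z\|_4$. For $v=\sigma+z$, equation (5) has the integral form

$$z(t)=S_{\nu t}(v^0-\sigma)+\int_0^tS_{\nu(t-s)}B(z(s))\,ds,\qquad B(z)=\nu\Delta\sigma-PN(\sigma+z). \tag{7}$$

By (4), $X$ embeds in $L^4$, so $B:X\to H$ is Lipschitz on bounded sets. The semigroup $S_t$ is strongly continuous and contractive on $X$. By Young's inequality, $\|S_tf\|_X\le C(1+t^{-3/4})\|f\|_2$ for $f\in H$.

Since $t^{-3/4}$ is integrable at $0$, the contraction principle solves (7) for a time depending only on $\nu$, $\sigma$ and a bound for $\|z(0)\|_X$. We obtain a maximal solution $z\in C([0,T^*);X)$, which is unbounded in $X$ if $T^*<\infty$.

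**Vorticity bounds.** The vorticity $\omega=\operatorname{curl}v$ solves

$$\partial_t\omega-\nu\Delta\omega=-\operatorname{div}(\omega v),\qquad\omega(0)=\omega^0\in L^2,$$

with $\omega v\in C_tL^2$. The energy estimate for the linear heat equation gives $\omega\in C_tL^2\cap L^2_tH^1$ and $\partial_t\omega\in L^2_tH^{-1}$ on compact subintervals of $[0,T^*)$.

Fix $p\ge2$. Define $\Phi_n$ by $\Phi_n(0)=\Phi_n'(0)=0$ and $\Phi_n''(s)=\min\{p(p-1)|s|^{p-2},n\}$. Since $\Phi_n'$ is Lipschitz, we may test the equation with $\Phi_n'(\omega)$:

$$\frac d{dt}\int\Phi_n(\omega)=-\nu\int\Phi_n''(\omega)|\nabla\omega|^2+\int v\cdot\nabla\Psi_n(\omega),\qquad\Psi_n(s)=\int_0^s\lambda\,\Phi_n''(\lambda)\,d\lambda .$$

For almost every $t$ we have $\omega\in L^4\cap H^1$, so $\Psi_n(\omega)\in W^{1,4/3}$. As $v\in L^4$ is divergence-free, the transport term vanishes. Hence

$$\int\Phi_n(\omega(t))\le\int\Phi_n(\omega^0)\le\|\omega^0\|_p^p.$$

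Since $\Phi_n(s)\uparrow|s|^p$, this proves (6) on $[0,T^*)$.

**Global existence.** By (6), $\|\operatorname{curl}z\|_4$ is bounded. So (4) gives $\|B(z)\|_2\le C(1+\|z\|_2)$. By (7) and Grönwall's inequality, $\|z\|_2$ is bounded on bounded time intervals. Therefore $T^*=\infty$. ∎

## 5. Proof of the Theorem

**Existence for Euler.** Apply Proposition 3 to $v_\nu$ and $v_\mu$, with $0<\mu\le\nu$ and $q=r=4$. Both solutions are good, so $K\le K_0:=4+8\|\omega^0\|_4^2$, and

$$\sup_{0\le t\le T}\|v_\nu(t)-v_\mu(t)\|_2^2\le F\big(\tfrac12\nu T\|\omega^0\|_2^2,\ K_0T\big)\longrightarrow0\qquad(\nu\downarrow0).$$

Thus $v_\nu-\sigma$ converges in $C([0,T];H)$, for every $T$, to a limit $v-\sigma$ with $v(0)=v^0$. In particular $v_\nu\otimes v_\nu\to v\otimes v$ in $L^1_{\rm loc}$. So $\partial_tv+\operatorname{div}(v\otimes v)$ has zero curl and is a gradient. The bounds (6) pass to the limit by weak lower semicontinuity. Hence $v$ is a good solution of the Euler system.

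**The rate.** Proposition 3, applied to $v_\nu$ and $v$ with $\mu=0$ and $q=r=4$, gives (1).

**Uniqueness.** Let $\nu\ge0$. Any weak solution of $(\mathrm{NS}_\nu)$ is a solution in the sense of Section 3. Compare it with the good solution just constructed, using Proposition 3 with $\mu=\nu$. Since $F(0,KT)=0$, the two coincide.

**The constructed solutions are weak solutions.** Apply (2) to $v_\nu-\sigma$ and $v-\sigma$, and use (6). This shows that $\nabla v_\nu$ and $\nabla v$ belong to $L^\infty([0,\infty);L^p)$ for every $p\in[2,\infty)$. ∎

## References

[C] J.-Y. Chemin, *A remark on the inviscid limit for two-dimensional incompressible fluids*, Comm. Partial Differential Equations 21 (1996), 1771–1779.

[CK] E. Cozzi and J. P. Kelliher, *Vanishing viscosity in the plane for vorticity in borderline spaces of Besov type*, J. Differential Equations 235 (2007), 647–657.

[CS] G. Crippa and G. Stefani, *An elementary proof of existence and uniqueness for the Euler flow in localized Yudovich spaces*, Calc. Var. Partial Differential Equations 63 (2024), article 168.

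[DIS] L. De Rosa, M. Inversi and G. Stefani, *Weak-strong uniqueness and vanishing viscosity for incompressible Euler equations in exponential spaces*, arXiv:2204.12779.

[FK] H. Fujita and T. Kato, *On the Navier–Stokes initial value problem. I*, Arch. Rational Mech. Anal. 16 (1964), 269–315.

[IKKL] H. In, D. Kim, J. Kim and S. Lee, *A Lagrangian approach to uniqueness for active scalars in generalized mean oscillation spaces*, arXiv:2611.07834.

[K] J. P. Kelliher, *The inviscid limit for two-dimensional incompressible fluids with unbounded vorticity*, Math. Res. Lett. 11 (2004), 519–528; arXiv:math-ph/0409011.

[R] Z. Radke, *The inviscid limit in uniformly local Yudovich spaces*, arXiv:2610.13898.

[S] E. M. Stein, *Singular Integrals and Differentiability Properties of Functions*, Princeton University Press, 1970.

[V] M. Vishik, *Incompressible flows of an ideal fluid with vorticity in borderline spaces of Besov type*, Ann. Sci. École Norm. Sup. (4) 32 (1999), 769–812.

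[Y1] V. I. Yudovich, *Non-stationary flows of an ideal incompressible fluid*, Zh. Vychisl. Mat. i Mat. Fiz. 3 (1963), 1032–1066.

[Y2] V. I. Yudovich, *Uniqueness theorem for the basic nonstationary problem in the dynamics of an ideal incompressible fluid*, Math. Res. Lett. 2 (1995), 27–38.
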